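\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Map-weights and local Weyl modules for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\g$ be a basic Lie superalgebra or $\fsl(n,n)$, $n \ge 2$, and let $A$ be a finitely generated commutative $\C$-algebra. We give a short proof of the theorem of Calixto, Lemay and Savage that, for suitable systems of simple roots, the local Weyl modules of $\g \otimes A$ are finite dimensional. The proof applies Weyl group symmetry to the eigenvalues of $\h \otimes A$, and needs neither Garland's identity nor any similar computation. We then obtain the tensor product decomposition by comparing defining relations.
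\end{abstract}

\subjclass[2020]{17B65, 17B10.}
\keywords{Lie superalgebra, map superalgebra, local Weyl module, map-weight, tensor product.}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%
\section{Introduction}
%

Local Weyl modules are the universal finite-dimensional highest weight modules of a map algebra $\g \otimes A$. They are given by generators and relations, so the first thing to prove about them is that they are indeed finite dimensional. For a semisimple Lie algebra $\g$, this was done by Chari and Pressley \cite{CP01} for loop algebras, and by Feigin and Loktev \cite{FL04} for coordinate rings of affine varieties.

Calixto, Lemay and Savage \cite{CLS19} extended the theorem to basic Lie superalgebras and $\fsl(n,n)$, under a condition on the simple roots (condition~\eqref{eq:CLS} below). They deduced a universal property and a tensor product decomposition. Bagci, Calixto and Macedo \cite{BCM19} later treated further simple Lie superalgebras, and determined which triangular decompositions of a basic Lie superalgebra give finite-dimensional modules. All the proofs we know of rest on an explicit calculation in $U(\fsl(2) \otimes A)$. In \cite{CP01,CLS19} it is Garland's identity \cite{Gar78}, and in \cite[\S1.3]{FL04} it is a multilinear formula of the same kind.

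In this paper we show that no such calculation is needed. Recall why an integrable highest weight module of a semisimple Lie algebra has finitely many weights: they lie below the highest weight, and so, by Weyl group symmetry, above its image under the longest element. Our observation is that this argument also works for the eigenvalues of the whole of $\h \otimes A$, which we call map-weights, \emph{before} the weight spaces are known to be finite dimensional (Proposition~\ref{prop:finite}). The role of the simple roots is taken by the products of a simple root and a point of $A$. It follows that only finitely many points of $A$ are involved, so the action factors through a finite-dimensional quotient of $A$ (Proposition~\ref{prop:ideal}). Finite-dimensionality (Theorem~\ref{thm:fd}) and universality (Corollary~\ref{cor:universal}) follow at once. For the tensor product decomposition (Theorem~\ref{thm:tensor}), we check that the two sides have the same presentation.

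Besides Garland's identity, the argument dispenses with global Weyl modules, Kac modules, the induction over monomials in generators of $A$, and the truncated Verma modules used for tensor products in \cite{FL04,CLS19}. Weights are considered only for the even part of $\g$, so all types are handled together. This also avoids a difficulty with weights in type~I (Remark~\ref{rmk:weights}).

Several ingredients are borrowed. The bound by the longest element is classical, and is applied to ordinary weights in \cite[\S1.1]{FL04}. Our cone of map-weights is the analogue of the cone of $\ell$-roots in the theory of $q$-characters \cite{FM01,CM05}, where the modules are finite dimensional from the outset. The passage from simple root vectors to a power of an ideal comes from \cite[\S1.3]{FL04}, and the splitting of $A$ for tensor products from \cite[\S1.4]{FL04}. From \cite{CLS19} we take the way condition~\eqref{eq:CLS} is used, the observation that the spaces $K_\alpha$ below are ideals, and the reduction to the even part, which appears there for $A = \C$. Numbered references to \cite{CLS19} are to its corrected arXiv version.

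%
\section{Preliminaries}
%

This section fixes notation and states the standard facts that we use. The ground field is $\C$, and $\N = \{0,1,2,\dotsc\}$.

\subsection{Commutative algebras}

Throughout, $A$ is a finitely generated commutative associative unital algebra. A \emph{point} of $A$ is a unital algebra homomorphism $A \to \C$. The \emph{support} $\Supp(I)$ of an ideal $I$ is the set of points vanishing on $I$. The following facts can be found in \cite[Chs.~7--8]{AM69} and \cite[Ch.~VI, \S4]{Lan02}.
\begin{enumerate}
  \item[(A1)] Every proper ideal has nonempty support (the Nullstellensatz).
  \item[(A2)] An ideal $I$ has finite codimension if and only if $\Supp(I)$ is finite. In that case, $A/I$ is a product of local algebras indexed by $\Supp(I)$.
  \item[(A3)] Distinct points are linearly independent in $A^*$ (independence of characters).
\end{enumerate}
Since $\Supp(IJ) = \Supp(I) \cup \Supp(J)$, a product of two ideals of finite codimension has finite codimension.

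\subsection{Lie superalgebras}

Let $\g$ be a basic Lie superalgebra or $\fsl(n,n)$, $n \ge 2$. Then $\g = [\g,\g]$, and $\g_{\bar 0}$ is reductive. Fix a Cartan subalgebra $\h$ of $\g_{\bar 0}$ and a system of simple roots $\Sigma$ of $\g$. We have $\g = \n^- \oplus \h \oplus \n^+$, where $\n^\pm$ is generated by the root spaces $\g_{\pm\beta}$, $\beta \in \Sigma$. As in \cite{CLS19}, the roots and root spaces of $\fsl(n,n)$ and of its simple quotient are those inherited from $\gl(n,n)$. Whenever $\beta$, $\gamma$ and $\beta+\gamma$ are roots, we have $[\g_\beta,\g_\gamma] = \g_{\beta+\gamma}$. (See \cite[Ch.~2]{Mus12}. For $\gl(n,n)$, this is read off from the matrix units.)

Let $\Pi \subseteq \h^*$ be the set of simple roots of the Lie algebra $\g_{\bar 0}$ determined by $\n^+_{\bar 0}$. It is linearly independent. For $\alpha \in \Pi$, fix a corresponding $\fsl(2)$-triple $X_\alpha \in \n^+_{\bar 0}$, $Y_\alpha \in \n^-_{\bar 0}$, $H_\alpha \in \h$, and let $s_\alpha$ be the reflection in $\alpha$. These reflections generate the Weyl group of $\g_{\bar 0}$, whose longest element $\sigma$ satisfies $\sigma \Pi = -\Pi$.

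The hypothesis on $\Sigma$ in \cite{CLS19} is:
\begin{equation} \label{eq:CLS}
  \text{for each odd $\beta \in \Sigma$, there is a positive odd root $\beta'$ with $\beta + \beta'$ a root.}
\end{equation}
We will need only the following consequence of it:
\begin{equation} \label{eq:gen}
  \text{$\g$ is generated by $\n^+$ and the elements $Y_\alpha$, $\alpha \in \Pi$.}
\end{equation}

\begin{lemma} \label{lem:gen}
  Condition \eqref{eq:CLS} implies condition \eqref{eq:gen}.
\end{lemma}

\begin{proof}
  The subalgebra $\fk$ generated by $\n^+$ and the $Y_\alpha$ contains $\n^-_{\bar 0}$, and hence $\g_{-\beta}$ for even $\beta \in \Sigma$. For odd $\beta \in \Sigma$, the root $\beta+\beta'$ is even and positive, so $\g_{-\beta} = [\g_{\beta'},\g_{-\beta-\beta'}] \subseteq \fk$. Thus $\g = \fk + \h$. Since $\h$ is abelian and normalizes $\fk$, we get $\g = [\g,\g] \subseteq \fk$.
\end{proof}

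%
\section{Local Weyl modules}
%

The map superalgebra $\g \otimes A$ has bracket $[x \otimes a, y \otimes b] = [x,y] \otimes ab$, and we identify $\g$ with $\g \otimes 1$. We call $\psi \in (\h \otimes A)^*$ \emph{dominant} if $\psi(H_\alpha) \in \N$ for all $\alpha \in \Pi$. This holds whenever $\psi|_\h$ is the highest weight of a finite-dimensional irreducible $\g$-module, which is the assumption made in \cite{CLS19}.

\begin{defn}[Local Weyl module]
  For dominant $\psi$, the \emph{local Weyl module} $W(\psi)$ is the $\g \otimes A$-module with one even generator $w$ and the relations
  \begin{equation} \label{eq:relations}
    (\n^+ \otimes A) w = 0, \qquad
    z w = \psi(z) w \quad (z \in \h \otimes A), \qquad
    Y_\alpha^{\psi(H_\alpha)+1} w = 0 \quad (\alpha \in \Pi).
  \end{equation}
\end{defn}

Fix a dominant $\psi$, and put $\lambda = \psi|_\h$ and $M = U(\g_{\bar 0} \otimes A) w \subseteq W(\psi)$. To each sequence $\alpha_1,\dotsc,\alpha_k$ in $\Pi$, $k \ge 0$, we attach the linear map
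\[
  \pi = \pi_{\alpha_1,\dotsc,\alpha_k} \colon A^{\otimes k} \to M, \qquad
  b_1 \otimes \dotsb \otimes b_k \mapsto (Y_{\alpha_1} \otimes b_1) \dotsm (Y_{\alpha_k} \otimes b_k) w.
\]
The images of these maps span $M$, because $M = U(\n^-_{\bar 0} \otimes A) w$ by the PBW Theorem and the spaces $Y_\alpha \otimes A$ generate $\n^-_{\bar 0} \otimes A$. The image of $\pi$ has weight $\lambda - \alpha_1 - \dotsb - \alpha_k$. So $M$ is the direct sum of its $\h$-weight spaces $M_\mu$, each of which is stable under $\h \otimes A$ and is a sum of finitely many images.

Write $a^{(j)} \in A^{\otimes k}$ for the tensor with $a$ in position $j$ and $1$ elsewhere. The relation $[h \otimes a, Y_\alpha \otimes a'] = -\alpha(h) Y_\alpha \otimes aa'$ shows that $\h \otimes A$ acts through multiplication in $A^{\otimes k}$:
\begin{equation} \label{eq:mult}
  (h \otimes a)\, \pi(b) = \pi \bigg( \Big( \psi(h \otimes a) - \sum_{j=1}^k \alpha_j(h) a^{(j)} \Big) b \bigg),
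  \qquad h \in \h,\ a \in A,\ b \in A^{\otimes k}.
\end{equation}
Taking $k=1$ and $h = H_\alpha$, we see that $K_\alpha := \ker \pi_\alpha$ is an ideal of $A$. The map $\pi_\alpha$ identifies $A/K_\alpha$ with $M_{\lambda-\alpha}$.

\begin{defn}[Map-weight]
  An element $\varphi \in (\h \otimes A)^*$ is a \emph{map-weight} of $M$ if there is a nonzero linear functional $\xi$ on $M$ such that $\xi(zv) = \varphi(z)\xi(v)$ for all $z \in \h \otimes A$ and $v \in M$.
\end{defn}

It is enough to give such a functional on one weight space, since it can be extended by zero on the others. We use functionals because multiplication operators on an algebra need not have eigenvectors, whereas every point is an eigenvector in the dual.

\begin{prop} \label{prop:finite}
  The set $P$ of map-weights of $M$ is finite.
\end{prop}

\begin{proof}
  For $\alpha \in \Pi$ and a point $\chi$ of $A$, consider the functional $\alpha \otimes \chi$ on $\h \otimes A$. By (A3), these functionals are linearly independent. Hence the additive monoid $Q$ that they generate is free commutative.

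  We first show that $P \subseteq \psi - Q$. Let $\varphi \in P$, with functional $\xi$, and choose $\pi = \pi_{\alpha_1,\dotsc,\alpha_k}$ such that $\xi \circ \pi \ne 0$. By \eqref{eq:mult}, $\xi \circ \pi$ vanishes on the ideal of $A^{\otimes k}$ generated by the elements
  \[
    (\psi - \varphi)(h \otimes a) - \sum_{j=1}^k \alpha_j(h) a^{(j)}, \qquad h \in \h,\ a \in A.
  \]
  This ideal is therefore proper. By (A1), some point $\chi_1 \otimes \dotsb \otimes \chi_k$ of $A^{\otimes k}$ vanishes on it, which says that $\psi - \varphi = \sum_j \alpha_j \otimes \chi_j \in Q$.

  Next, $P$ is stable under the Weyl group, acting on $\h \otimes A$ through the first factor. Indeed, for $\alpha \in \Pi$, the elements $X_\alpha$ and $Y_\alpha$ act nilpotently on $\g_{\bar 0} \otimes A$ and on $w$, and so locally nilpotently on $M$. The usual invertible operator $\tau = e^{X_\alpha} e^{-Y_\alpha} e^{X_\alpha}$ on $M$ then satisfies $\tau (h \otimes a) \tau^{-1} = s_\alpha(h) \otimes a$ (cf.\ \cite[\S21.2]{Hum72}). If $\xi$ is a functional for $\varphi$, then $\xi \circ \tau$ is one for $s_\alpha \varphi$.

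  Since $\sigma Q = -Q$, it follows that $P = \sigma P \subseteq \sigma\psi + Q$. Thus, for $\varphi \in P$, both summands in
  \[
    \psi - \sigma\psi = (\psi - \varphi) + (\varphi - \sigma\psi)
  \]
  lie in $Q$. An element of a free commutative monoid is a sum of two elements in only finitely many ways, so $P$ is finite.
\end{proof}

\begin{prop} \label{prop:ideal}
  The ideal $K_\psi := \bigcap_{\alpha \in \Pi} K_\alpha$ has finite codimension in $A$. If \eqref{eq:gen} holds, then $(\g \otimes K_\psi^N) W(\psi) = 0$ for some $N \ge 1$.
\end{prop}

\begin{proof}
  A point $\chi \in \Supp(K_\alpha)$ is a nonzero functional on $A/K_\alpha \cong M_{\lambda-\alpha}$. By \eqref{eq:mult}, it exhibits $\psi - \alpha \otimes \chi$ as a map-weight. So $\Supp(K_\alpha)$ is finite by Proposition~\ref{prop:finite}, and the first assertion follows from (A2).

  The elements $x \in \g$ such that $(x \otimes K_\psi^N) w = 0$ for some $N$ form a subalgebra, because $[x,y] \otimes K_\psi^{N+N'} = [x \otimes K_\psi^N, y \otimes K_\psi^{N'}]$. This subalgebra contains $\n^+$ and each $Y_\alpha$, so it is $\g$. As $\g$ is finite dimensional, a single $N$ works for all $x$. Then $\g \otimes K_\psi^N$ is an ideal of $\g \otimes A$ that annihilates the generator $w$, and so it annihilates $W(\psi)$.
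\end{proof}

\begin{thm} \label{thm:fd}
  Suppose that $\Sigma$ satisfies \eqref{eq:CLS} or, more generally, \eqref{eq:gen}. Then $W(\psi)$ is finite dimensional for every dominant $\psi \in (\h \otimes A)^*$.
\end{thm}

\begin{proof}
  By Proposition~\ref{prop:ideal}, the action factors through $\g \otimes B$, where $B = A/K_\psi^N$ is finite dimensional. Each map $\pi$ factors through $B^{\otimes k}$, so each $M_\mu$ is finite dimensional. If $M_\mu \ne 0$, the abelian Lie algebra $\h \otimes A$ has a common eigenvector in $M_\mu^*$, and so $\mu$ is the restriction to $\h$ of a map-weight. By Proposition~\ref{prop:finite}, there are finitely many such $\mu$. Hence $M$ is finite dimensional. Finally, if $x_1,\dotsc,x_d$ is a basis of $\g_{\bar 1} \otimes B$, the PBW Theorem gives
  \[
    W(\psi) = \sum_{r=0}^d \ \sum_{i_1 < \dotsb < i_r} x_{i_1} \dotsm x_{i_r} M. \qedhere
  \]
\end{proof}

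Theorem~\ref{thm:fd} contains \cite[Th.~4.12]{CLS19}. The universal property \cite[Prop.~4.13]{CLS19} follows in the usual way.

\begin{cor} \label{cor:universal}
  Assume \eqref{eq:gen}, and let $\psi$ be dominant. Among the finite-dimensional modules generated by an even vector satisfying the first two relations in \eqref{eq:relations}, $W(\psi)$ is, up to isomorphism, the only one that maps onto all the others.
\end{cor}

\begin{proof}
  In a finite-dimensional module, the third relation follows from the first two by the representation theory of $\fsl(2)$. Two finite-dimensional modules that map onto each other are isomorphic.
\end{proof}

\begin{rmk} \label{rmk:weights}
  It matters that the symmetry argument is applied to $M$ and not to $W(\psi)$. The proof of \cite[Lem.~4.11]{CLS19} uses that $\lambda - \N\Sigma$ contains only finitely many $\g_{\bar 0}$-dominant weights, and this can fail in type~I. For $\fsl(3,2)$, the simple roots
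  \[
    \beta_1 = \epsilon_1 - \epsilon_2, \quad \beta_2 = \epsilon_2 - \delta_1, \quad \beta_3 = \delta_1 - \epsilon_3, \quad \beta_4 = \epsilon_3 - \delta_2
  \]
  satisfy \eqref{eq:CLS}, but the nonzero element $2\beta_1 + 4\beta_2 + \beta_3 + 3\beta_4 = 2(\epsilon_1+\epsilon_2+\epsilon_3) - 3(\delta_1+\delta_2)$ vanishes on every $H_\alpha$. The statement of that lemma, that $W(\psi)$ has finitely many weights, is true by Theorem~\ref{thm:fd}.
\end{rmk}

\begin{rmk}
  When $A$ is infinite dimensional, \eqref{eq:gen} cannot be weakened in Theorem~\ref{thm:fd}. If it fails, then $\fp = \fk + \h$ is a proper subalgebra of $\g$, by the last step of the proof of Lemma~\ref{lem:gen}. The module induced from the trivial $\fp \otimes A$-module is then an infinite-dimensional quotient of $W(0)$. Compare the criterion in terms of parabolic triangular decompositions in \cite{BCM19}.
\end{rmk}

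We turn to tensor products. If $\psi|_\h = 0$, then $Y_\alpha w = 0$ for all $\alpha \in \Pi$, so $K_\psi = A$. Under \eqref{eq:gen}, Proposition~\ref{prop:ideal} then shows that $\g \otimes A$ acts by zero. Thus
\begin{equation} \label{eq:trivial}
  W(0) = \C, \qquad \text{and} \qquad W(\psi) = 0 \ \text{ if } \psi|_\h = 0 \text{ and } \psi \ne 0.
\end{equation}

\begin{thm} \label{thm:tensor}
  Suppose that $\Sigma$ satisfies \eqref{eq:CLS} or, more generally, \eqref{eq:gen}. Let $I_1$, $I_2$ be ideals of finite codimension with disjoint supports, and let $\psi_1$, $\psi_2$ be dominant with $\psi_i(\h \otimes I_i) = 0$. Then
  \[
    W(\psi_1 + \psi_2) \cong W(\psi_1) \otimes W(\psi_2).
  \]
\end{thm}

\begin{proof}
  By Proposition~\ref{prop:ideal}, there is an ideal $J \subseteq I_1 \cap I_2$ of finite codimension such that $\g \otimes J$ annihilates the three local Weyl modules in the statement. Replacing $A$ by $A/J$ changes none of them, so by (A2) we may assume that $A$ is a finite product of local algebras. Let $A_1$ be the product of the factors indexed by $\Supp(I_1)$, and $A_2$ the product of the rest. Then $A = A_1 \times A_2$, with $A_2 \subseteq I_1$ and $A_1 \subseteq I_2$.

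  Let $W_i$ be the local Weyl module of $\g \otimes A_i$ for the restriction of $\psi_i$. We claim that $W(\psi_1+\psi_2)$ is the outer tensor product $W_1 \boxtimes W_2$. The latter is presented by one generator $w$, subject to the relations of both factors. The relations involving $\n^+ \otimes A$ and $\h \otimes A$ are the same in the two presentations. For the others, fix $\alpha \in \Pi$, let $e_i$ be the identity of $A_i$, and put $y_i = Y_\alpha \otimes e_i$, $n_i = \psi_i(H_\alpha)$ and $m = n_1+n_2+1$. We must show that, given the common relations,
  \[
    (y_1+y_2)^m w = 0 \iff y_1^{n_1+1} w = y_2^{n_2+1} w = 0.
  \]
  Since $y_1$ and $y_2$ commute, the binomial theorem gives the implication from right to left. Conversely, the terms of the binomial expansion of $(y_1+y_2)^m w$ lie in distinct eigenspaces of $H_\alpha \otimes e_1$. If their sum vanishes, then so does each term, and in particular $y_i^m w = 0$. The $\fsl(2)$ formula $(X_\alpha \otimes e_i)\, y_i^{r+1} w = (r+1)(n_i-r)\, y_i^r w$ now lowers the exponent to $n_i+1$. This proves the claim.

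  Applying the claim to the pairs $(\psi_1,0)$ and $(0,\psi_2)$, and using \eqref{eq:trivial}, we get $W(\psi_1) \cong W_1 \boxtimes \C$ and $W(\psi_2) \cong \C \boxtimes W_2$. The tensor product of these two modules is $W_1 \boxtimes W_2$.
\end{proof}

\begin{rmk}
  In \cite[Th.~4.15]{CLS19}, the hypothesis is that $I_{\psi_1}$ and $I_{\psi_2}$ have disjoint supports, where $I_\psi$ is the largest ideal with $(\n^-_{\bar 0} \otimes I_\psi) w = 0$. Since $I_\psi \subseteq K_\psi$, we have $\Supp(K_\psi^N) \subseteq \Supp(I_\psi)$. If $W(\psi) \ne 0$, then $\psi(\h \otimes K_\psi^N) = 0$ for large $N$, by Proposition~\ref{prop:ideal}. So Theorem~\ref{thm:tensor}, with $I_i = K_{\psi_i}^N$, gives that statement whenever the $W(\psi_i)$ are nonzero.

  Nonvanishing has to be understood in that formulation. For $A = \C \times \C$, take $\psi_1 = -\psi_2 \ne 0$ vanishing on $\h$. By \eqref{eq:trivial}, $W(\psi_i) = 0$, so that $I_{\psi_i} = A$ has empty support, while $W(\psi_1+\psi_2) = \C$.
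\end{rmk}

\begin{thebibliography}{BCM19}

\bibitem[AM69]{AM69}
M.~F. Atiyah and I.~G. Macdonald.
\newblock {\em Introduction to commutative algebra}.
\newblock Addison-Wesley, Reading, MA, 1969.

\bibitem[BCM19]{BCM19}
I.~Bagci, L.~Calixto, and T.~Macedo.
\newblock Weyl modules and {W}eyl functors for {L}ie superalgebras.
\newblock {\em Algebr. Represent. Theory}, 22:723--756, 2019.
\newblock arXiv:1611.06349.

\bibitem[CLS19]{CLS19}
L.~Calixto, J.~Lemay, and A.~Savage.
\newblock Weyl modules for {L}ie superalgebras.
\newblock {\em Proc. Amer. Math. Soc.}, 147:3191--3207, 2019.
\newblock Corrected version: arXiv:1505.06949.

\bibitem[CM05]{CM05}
V.~Chari and A.~Moura.
\newblock Characters and blocks for finite-dimensional representations of quantum affine algebras.
\newblock {\em Int. Math. Res. Not.}, (5):257--298, 2005.

\bibitem[CP01]{CP01}
V.~Chari and A.~Pressley.
\newblock Weyl modules for classical and quantum affine algebras.
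\newblock {\em Represent. Theory}, 5:191--223, 2001.
\newblock arXiv:math/0004174.

\bibitem[FL04]{FL04}
B.~Feigin and S.~Loktev.
\newblock Multi-dimensional {W}eyl modules and symmetric functions.
\newblock {\em Comm. Math. Phys.}, 251(3):427--445, 2004.
\newblock arXiv:math/0212001.

\bibitem[FM01]{FM01}
E.~Frenkel and E.~Mukhin.
\newblock Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras.
\newblock {\em Comm. Math. Phys.}, 216:23--57, 2001.

\bibitem[Gar78]{Gar78}
H.~Garland.
\newblock The arithmetic theory of loop algebras.
\newblock {\em J. Algebra}, 53:480--551, 1978.

\bibitem[Hum72]{Hum72}
J.~E. Humphreys.
\newblock {\em Introduction to {L}ie algebras and representation theory}, volume~9 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 1972.

\bibitem[Lan02]{Lan02}
S.~Lang.
\newblock {\em Algebra}, volume 211 of {\em Graduate Texts in Mathematics}.
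\newblock Springer, New York, third edition, 2002.

\bibitem[Mus12]{Mus12}
I.~M. Musson.
\newblock {\em {L}ie superalgebras and enveloping algebras}, volume 131 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, Providence, RI, 2012.

\end{thebibliography}

\end{document}
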